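# Equisingular families of polarized K3 surfaces in every degree: sharp bounds and Galois conjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneş Aktaş showed by computer that a non-maximizing simple quartic is determined by its configuration up to equisingular deformation and complex conjugation. We find the form this statement takes for K3 surfaces of arbitrary degree. A non-maximizing configuration is realized by one, two or four families, and we give the exact maximum for each total Milnor number. The families are Galois conjugate, with exactly one series of exceptions, which begins in degree 60. The proof uses no computer calculation.

## 1. Introduction

A *polarized K3 surface of degree* $2n$ is a complex K3 surface $X$ with a primitive nef class $h$, where $h^2=2n>0$. Contracting the $(-2)$-curves orthogonal to $h$ gives a surface with simple singularities. These curves span a negative definite root lattice $S$, whose rank $\mu\le19$ is the total Milnor number. The surface is *maximizing* if $\mu=19$.

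The *configuration* is the isomorphism class of $(M,h)$, where $M$ is the primitive hull of $S\oplus\mathbb Zh$ in $H^2(X,\mathbb Z)$. A *family* is an equisingular deformation class. Let $c(M)$ be the number of families with configuration $(M,h)$. The group $\operatorname{Aut}(\mathbb C)$ permutes them. The *field of definition* of a family is the fixed field of its stabilizer.

**Known results.**

- For quartics, Güneş Aktaş [GA1] listed all families. For $\mu\le18$ one has $c(M)=1$, except for 13 configurations, each realized by two complex conjugate families. The existence of real members was settled in [GA3].
- Akyol and Degtyarev [AD] classified irreducible plane sextics, in degree 2. There, uniqueness up to complex conjugation fails for $2A_9$. Shimada [Sh] treated elliptic K3 surfaces.
- The strongest result I know is [GA2]. It gives an algorithm for any fixed degree and carries it out by computer for $2n\le8$.
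- In all degrees one has Nikulin's sufficient criterion for uniqueness ([Ni], see also [De]). One also has the theory of Miranda and Morrison [MM], which computes $c(M)$ one configuration at a time.

The following theorem treats all degrees and all configurations at once.

**Theorem 1.** *Let $(M,h)$ be the configuration of a polarized K3 surface of any degree.*

1. *If $\mu\le18$, then $c(M)\in\{1,2,4\}$. For each $\mu$, the supremum of $c(M)$ over all degrees and configurations is:*

| $\mu$ | $\le13$ | $14,15,16,17$ | $18$ | $19$ |
|---|---|---|---|---|
| $\sup c(M)$ | $1$ | $2$ | $4$ | $\infty$ |

2. *If $\mu\le16$, the configuration determines the surface up to deformation and complex conjugation. If moreover $c(M)=2$, the field of definition is $\mathbb Q(\sqrt{-1})$ or $\mathbb Q(\sqrt{-3})$. For $\mu=17$, uniqueness up to complex conjugation fails in every degree divisible by $10$.*

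3. *If $\mu\le18$, the families are all Galois conjugate and their field of definition is multiquadratic of degree $c(M)$, with exactly the following exceptions. In each degree $2n\equiv60\pmod{144}$ there is one exceptional configuration. It has $S=3A_5+A_2+A_1$, and its four families form two Galois orbits and are defined over $\mathbb Q(\sqrt{-3})$.*

Theorem 1 extends the uniqueness statement of [GA1]; it does not reproduce the tables there. Combined with those tables, the method also sharpens the statement about quartics.

**Corollary 2.** *The 13 pairs of non-real non-maximizing families of quartics have the following fields of definition: $\mathbb Q(\sqrt{-7})$ for the four containing $A_6$; $\mathbb Q(\sqrt{-2})$ for $2A_7+2A_2$; $\mathbb Q(\sqrt{-3})$ for $A_{11}+A_3+A_2+2A_1$; and $\mathbb Q(\sqrt{-1})$ for the other seven.*

Section 2 recasts known tools. Proposition 3 is the Miranda–Morrison theorem, as used in [AD, Sh, GA1]. Proposition 4 is an instance of Deligne's reciprocity law for components of Shimura varieties (compare [Ta]). The new work is in Sections 3–7. Its idea is that a prime can disconnect a stratum only if $S$ has many components whose determinant it divides, and such components usually provide symmetries that reconnect the stratum.

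## 2. The set of families and the Galois action

Let $L$ be the K3 lattice. Let $O^+(L)$ be the subgroup of $O(L)$ preserving the orientation of positive 3-spaces. Markings always send the orientation $(\operatorname{Re}\omega,\operatorname{Im}\omega,h)$ to a fixed one. Put $G=O(M,h)$. The Torelli theorem and the surjectivity of the period map give the standard bijection [De, GA1, GA2]
$$\{\text{families}\}=O^+(L)\backslash\{\text{primitive embeddings }M\to L\}/G.$$
Indeed, for a fixed embedding the periods fill a connected domain minus a locally finite union of divisors.

Until §7.2 assume $\mu\le18$. Fix $M\subset L$ and put
$$T=M^\perp,\qquad \varepsilon=18-\mu,\qquad r=\operatorname{rk}T=3+\varepsilon .$$
The lattice $T$ is indefinite. On a lattice or a finite abelian group, a subscript $p$ denotes $\otimes\,\mathbb Z_p$.

Put $Q(v)=-v^2/2$. Normalize the spinor norm $\theta$ by $\theta(r_v)=Q(v)$ for the reflection $r_v$. Put $\nu=(\det,\theta)$ and $O'=\ker\nu$. We use three classical facts.

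- The map $\nu$ sends $O(L_p)$ onto $\Gamma_p=\{\pm1\}\times\mathbb Z_p^\times/(\mathbb Z_p^\times)^2$ [MM, Ch. VII]. Hence $\nu(O^+(L))$ is generated by $w=(-1,1)$, the value on a root reflection.
- The group $O(L_p)$ is transitive on primitive embeddings $M_p\to L_p$ (Witt's theorem over local rings [Kn, §4]).
- For a quadratic space of dimension $\ge3$ over $\mathbb Q_p$, or an indefinite one over $\mathbb Q$, the map $\nu$ is onto. In the second case $O'$ satisfies strong approximation [OM, 91:6, 101:8, 104:4].

Let $U_p\subset O(L_p)$ be the pointwise stabilizer of $M$. It is the subgroup of $O(T_p)$ acting trivially on $\operatorname{discr}T_p$. Put
$$H_p=\nu(U_p),\qquad e_p=\dim_{\mathbb F_2}\Gamma_p/H_p,\qquad \Lambda=\prod_p\Gamma_p/H_p .$$
The group $\Lambda$ is finite by Lemma 5 below.

For a primitive embedding $\iota$, choose $g_p\in O(L_p)$ with $g_p|_M=\iota$, and set $\operatorname{inv}\iota=(\nu(g_p))_p\in\Lambda$. Viewing $s\in G$ as an embedding, we get a homomorphism $\operatorname{inv}\colon G\to\Lambda$, and $\operatorname{inv}(\iota s)=\operatorname{inv}\iota\cdot\operatorname{inv}s$.

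**Proposition 3.** *The map $\operatorname{inv}$ is a bijection from the set of families onto $\Pi=\Lambda/\langle w,\operatorname{inv}G\rangle$.*

*Proof.* It suffices to identify the $O^+(L)$-orbits of embeddings with $\Lambda/\langle w\rangle$.

Suppose $\iota$ and $\iota'$ have the same invariant modulo $w$. We may take $\iota$ to be the inclusion. After composing $\iota'$ with a root reflection if necessary, we can choose $g_p\in O'(L_p)$ with $g_p|_M=\iota'$. Extend $\iota'$ to $\gamma\in O(L\otimes\mathbb Q)$, and correct $\gamma$ by an isometry of $T\otimes\mathbb Q$ so that $\nu(\gamma)=1$.

Then $\gamma^{-1}g_p$ lies in $O'(T\otimes\mathbb Q_p)$, and in $U_p$ for almost all $p$. Strong approximation gives $\tau\in O'(T\otimes\mathbb Q)$ lying in $\gamma^{-1}g_pU_p$ for all $p$. So $\gamma\tau\in O^+(L)$, and it restricts to $\iota'$.

Conversely, let $g_p\in O(L_p)$ be given, almost all trivial. Choose $\tau_p\in O(T\otimes\mathbb Q_p)$, almost all trivial, with $\nu(\tau_p)=\nu(g_p)$. Strong approximation gives $\gamma\in O'(L\otimes\mathbb Q)$ with $f_p=\gamma\tau_pg_p^{-1}\in O'(L_p)$ for all $p$. Then $\gamma|_M=f_pg_p|_M$ is a primitive embedding with invariant $(\nu(g_p))_p$. ∎

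**Proposition 4.** *An element $\sigma\in\operatorname{Aut}(\mathbb C)$ acts on $\Pi$ as multiplication by $(1,\operatorname{cyc}_p(\sigma))_p$, where $\operatorname{cyc}_p$ is the $p$-adic cyclotomic character.*

*Proof.* Let $p$ run over the primes with $e_p>0$, and put $F=(\prod\Gamma_p)/\langle w\rangle$. Étale cohomology gives isometries $H^2(X,\mathbb Z_p(1))\to H^2(X^\sigma,\mathbb Z_p(1))$ that respect divisor classes. Through markings they become elements of $O(L_p)$. Their image $\kappa(X)\in F$ does not depend on the markings, and $\operatorname{inv}X^\sigma=\kappa(X)\operatorname{inv}X$.

The class $\kappa$ is constant in a smooth proper algebraic family over a connected base $B$. Indeed, the isometries from $L_p$ to $R^2\mathbb Z_p(1)$ induce a finite étale $F$-torsor over $B$, and markings give a section of it. The $\sigma$-conjugate of this section differs by $\kappa$ from the section given by markings over the connected base $B^\sigma$.

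Let $C$ be the curve $y^2=x^3-x$, and let $Y$ be the Kummer surface of $C\times C$. The lattice $\operatorname{NS}(Y)$ contains a hyperbolic plane $U$, so $Y$ has a primitive nef class of square $2n$. The moduli stack of K3 surfaces with such a class is connected. Hence $\kappa(X)=\kappa(Y)$.

The surface $Y$ is defined over $\mathbb Q$, and
$$H^2(Y,\mathbb Q_p(1))=\mathbb Q_p^{18}\oplus\operatorname{End}(V_pC).$$
The form on the last summand is a multiple of the determinant. The element $\sigma$ acts trivially on the first summand. On the last it acts as conjugation by a matrix $g$ with $\det g=\operatorname{cyc}_p(\sigma)$. Such a conjugation has determinant $1$ and spinor norm $\det g$. ∎

We work with the dual group $\Psi=\operatorname{Hom}(\Pi,\mathbb F_2)$, so that $c(M)=|\Psi|$. An element $\psi\in\Psi$ has local components
$$\psi_p((-1)^i,u)=i\delta_p+\chi_p(u).$$
For odd $p$ we write $\chi_p=\alpha_p[\,\cdot\,|p]$, where $[u|p]$ is $0$ for squares and $1$ otherwise. The nonzero possibilities for $\chi_2$ are $\chi_{-4},\chi_8,\chi_{-8}$, with kernels $\{1,5\},\{1,7\},\{1,3\}$ modulo $8$. Vanishing on $w$ means
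$$\textstyle\sum_p\delta_p=0.\tag{W}$$

Attach to $\psi$ the quadratic Dirichlet character $\chi=\sum_p\chi_p$. By Proposition 4, the Galois action is transitive if and only if $\psi\mapsto\chi$ is injective. The field of definition of each family is the field cut out by the characters $\chi$.

## 3. Local estimates

Put $\mathcal S=\operatorname{discr}S$ and $K=M/(S\oplus\mathbb Zh)$. Since $h$ is primitive, $K$ projects injectively to $\mathcal S$. We have $\operatorname{discr}M=K^\perp/K\cong-\operatorname{discr}T$ [Ni]. Let $k_p$ be the dimension of the image of $K$ in $\mathcal S/p\mathcal S$.

For a prime power $N$, let $\ell_N$ and $m_N$ be the numbers of cyclic factors of order divisible by $N$ in $\mathcal S$ and in $\operatorname{discr}M$. Such counts do not increase in subquotients, so $m_N\le\ell_N+1$. Note that $\ell_4$ counts the components $A_3,A_7,A_{11},A_{15},D_{\rm odd}$, and $\ell_8$ counts the components $A_7,A_{15}$. Let $\rho_p=r-m_p$ be the rank of the unimodular Jordan component of $T_p$.

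Split off a maximal unimodular sublattice $S^0$ of $S_p$:
$$S_p=S^0\oplus S',\qquad M_p=S^0\oplus M',\qquad \operatorname{rk}M'=\ell_p+1 .$$
Modulo $p$, the form vanishes on $S'$, and the pairing of $S'$ with $M'$ has rank $k_p$. So the form on $M'/pM'$ has rank at least $2k_p$. Thus $m_p\le\ell_p+1-2k_p$, that is,
$$\ell_p\ge2+\varepsilon-\rho_p+2k_p.\tag{1}$$

**Lemma 5.** *Let $p$ be odd. If $\rho_p\ge2$, then $H_p=\Gamma_p$. If $\rho_p=1$, then $H_p=\langle(-1,Q(v))\rangle$ for any $v\in T_p$ of unit square. If $\rho_p=0$, then $H_p=1$. Consequently*
$$e_p>0\ \Longrightarrow\ \ell_p\ge e_p+\varepsilon+2k_p.\tag{2}$$

*Proof.* Reflections in vectors of $T_p$ of unit square lie in $U_p$. This gives the lower bounds on $H_p$.

An element $g\in U_p$ acts trivially on the radical of $T/pT$. So if $\rho_p=0$ it is trivial modulo $p$, and if $\rho_p=1$ one of $g$ and $r_vg$ is unipotent modulo $p$. Such an element lies in a pro-$p$ group, hence is a square and is killed by $\nu$. Finally, (2) follows from (1). ∎

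Let $j_2,j_4$ be the ranks of the Jordan components of $T_2$ of scales $2$ and $4$. Let $b\le2$ be the dimension of $\{\chi_2:\psi\in\Psi\}$.

**Lemma 6.** *Suppose $e_2>0$, which holds whenever $b>0$. Then $\rho_2=0$ and $\ell_2\ge2+\varepsilon+2k_2$. Moreover:*

- **(a)** *If $b>0$, then $j_2\le2$ and $\ell_4\ge\varepsilon$.*
- **(b)** *If $\chi_2(5)\ne0$ for some $\psi$, then $j_2,j_4\le1$, $\ell_4\ge1+\varepsilon$ and $\ell_8\ge\varepsilon$.*
- **(c)** *If $e_2\ge2$, then $\ell_4\ge2$ or $\ell_8\ge1$.*
- **(d)** *If $b=2$, then either $j_2=0$, $\ell_4\ge2+\varepsilon$ and $\ell_8\ge1+\varepsilon$; or $\varepsilon=0$ and $S$ has a summand $A_{15}$ or $2A_7$.*
- **(e)** *Let $\ell_2=2+\varepsilon$. If $j_2=0$, or if $b>0$ and $\ell_4<\ell_2$, then $K_2$ projects into $4\mathcal S$.*
- **(f)** *If $\operatorname{discr}M$ has an element of order $2$ with non-integral square, then $H_2$ contains an element of determinant $-1$. This happens if $\ell_2=2+\varepsilon$ and $S$ has a component $A_1$ or $A_5$.*

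*Proof.* If $v\in T_2$ and $Q(v)$ is odd, then $r_v\in U_2$. On an even unimodular plane, $Q$ takes every odd value. So $e_2>0$ forces $\rho_2=0$, and (1) applies.

For $x,y\in T_2$, the element $1+xy$ of the Clifford algebra of $(L_2,Q)$ has norm
$$n(x,y)=1-x\cdot y+Q(x)Q(y).$$
This is a unit. Conjugation by $1+xy$ therefore lies in $U_2$, and $(1,n(x,y))\in H_2$. We draw two consequences.

(i) Suppose that $j_2\ge3$, or that $j_2=2$ and $Q$ takes only even values. Then there are $x,y$ with $Q(x),Q(y)$ even and $x\cdot y\equiv2\pmod4$. We get $n(x,y)\equiv3\pmod4$ and $n(x,2y)\equiv5\pmod8$. So $H_2$ contains $(1,u)$ for every unit $u$.

(ii) Suppose that $j_N\ge2$ for $N=2$ or $4$. That component contains $x,y$ with $x^2\equiv0$ and $x\cdot y\equiv N\pmod{2N}$. Then $n(x,4y/N)\equiv5\pmod8$, so $(1,5)\in H_2$.

Since $m_4=r-j_2$ and $m_8=r-j_2-j_4$, parts (a) and (b) follow.

(c) Here $|H_2|\le2$. If $j_2\ge2$, then either (i) applies, or $H_2$ contains both $(1,5)$ and the class of a reflection. Hence $j_2\le1$.

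If $j_2=0$, then $\ell_4\ge2+\varepsilon$. If $j_2=1$, write $T_2=\mathbb Z_2v\oplus T'$ with $Q(v)$ odd. All the reflections $r_{v+y}$, $y\in T'$, must have the same spinor norm. So $Q(T')\subset8\mathbb Z_2$, whence $m_8=r-1$ and $\ell_8\ge1+\varepsilon$.

(d) We have $e_2\ge2$, and (b) applies. If $j_2=0$, then $m_8\ge r-1$, which gives the first alternative.

Let $j_2=1$. Since $Q(T')\subset8\mathbb Z_2$, every $a\in\operatorname{discr}M$ with $8a=0$ satisfies $4(a\cdot a)=0$ in $\mathbb Q/\mathbb Z$. Suppose that $S$ has no $A_{15}$ and that $\ell_8=1+\varepsilon=m_8-1$.

Put $B=(K^\perp)_2\cap\mathcal S_2$. The quotient $(K^\perp)_2/B$ is cyclic, so $4B$ needs at least $m_8-1=\ell_8$ generators. Hence $4B=4\mathcal S_2\cong(\mathbb Z/2)^{\ell_8}$. So $B$ contains an element $a=a_0+z$, where $a_0$ generates some $\operatorname{discr}A_7$ and $4z=0$. Then $4(a\cdot a)=\frac12$, a contradiction.

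Thus $S$ contains $A_{15}$, or $\ell_8\ge2+\varepsilon$. In both cases $\varepsilon=0$ and the second alternative holds.

(e) We have $\operatorname{rk}M'=r=m_2$. So all products in $M'$ are even, and its component of scale $2$ has rank $j_2$. The component of $S'$ of scale $2$, which has rank $\ell_2-\ell_4$, therefore splits off from $M'$. It leaves lattices $S''\subset M''$, with all products in $S''$ divisible by $4$.

If $S''\cdot M''\not\subset4\mathbb Z_2$, then half the form on $M''$ has rank at least $2$ modulo $2$. This gives $j_2\ge\ell_2-\ell_4+2$, which the hypothesis and (a) exclude. So $S''\cdot M''\subset4\mathbb Z_2$, which is the claim.

(f) The corresponding element of $\operatorname{discr}T_2$ is $v/2$ with $Q(v)$ odd, and we take $r_v$. In the situation of the last sentence, $S'$ contains a vector $y$ with $y^2\equiv2\pmod4$. All products in $M'$ are even, so $y/2$ is an element of the required kind. ∎

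## 4. Symmetries

Let $s\in G$ be an involution, $P$ its $(-1)$-eigenlattice in $S$, and $d=\operatorname{rk}P$. Put $\bar\nu(s)=w^d\operatorname{inv}s$. Every $\psi\in\Psi$ vanishes on $\bar\nu(s)$.

**Lemma 7.**

- **(a)** *If $s$ acts trivially on $\mathcal S_p$, then $\bar\nu_p(s)=(1,\,2^d|\det P|)$.*
- **(b)** *Let $\operatorname{discr}P_p$ be cyclic of order $N$, where $N=p$ is odd or $N=4$, with a generator of square $-u/N$. If $N=4$, assume that $P_2$ is an orthogonal summand of $M_2$. Then $\bar\nu_p(s)=(-1,\,-2^{d+1}uN|\det P|)$.*

*Proof.* (a) The map equal to $-1$ on $P$ and to $+1$ on $P^\perp$ preserves $L_p$. It is the product of the reflections in an orthogonal basis of $P\otimes\mathbb Q$.

(b) For odd $p$, the lattice $M_p$ is the sum of its eigenlattices, and $P_p$ has no proper integral overlattice. So $P_p$ is an orthogonal summand in all cases.

Lift the matching generator in $\operatorname{discr}T_p$ to $v/N$ with $v\in T_p$. Then $v^2=uN$ up to a unit square, and $v$ splits off from $T_p$. The map $s\oplus r_v$ preserves $L_p$, which gives the formula. ∎

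For a component $R$ of $S$, let $s_R$ be $-1$ on $R$ and $+1$ on $R^\perp$. A *swap* of two isomorphic components is a map $(x,y)\mapsto\pm(y,x)$; for it $P\cong R(2)$. These maps lie in $G$ exactly when they preserve $K$. In that case Lemma 7 gives the table below. Here $p$ is odd, and the entries marked "at 2" assume that $R_2$ is an orthogonal summand of $M_2$.

| $s$ | special values of $\bar\nu$ | at all other primes |
|---|---|---|
| $s_R$, $R=A_{p-1}$ | $(-1,2)$ at $p$ | $(1,p)$ |
| $s_R$, $R=A_{2p-1}$ or ($p=3$) $E_6$; a swap of two $A_{p-1}$ | $(-1,1)$ at $p$ | $(1,p)$ |
| $s_R$, $R=A_3$ | $(-1,5)$ at $2$ | $(1,2)$ |
| $s_R$, $R=D_5$ | $(-1,3)$ at $2$ | $(1,2)$ |
| $s_R$, $R=A_{11}$ | $(-1,5)$ at $2$, $(-1,1)$ at $3$ | $(1,6)$ |
| $s_R$, $R=A_{14}$ | $(-1,2)$ at $3$ and at $5$ | $(1,15)$ |

Call an element of $G$ from the first or second row a *$p$-symmetry*, of type $u=2$ or $u=1$ respectively. It imposes the relation
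$$\delta_p+\chi_p(u)+\sum_{q\ne p}\chi_q(p)=0.\tag{R$_p$}$$

Each component whose discriminant has $p$-part of order $p$ defines a linear *coordinate* on the $k_p$-dimensional image of $K$ in $\mathcal S/p\mathcal S$. A $p$-symmetry exists if the coordinate of some $A_{p-1}$, $A_{2p-1}$ or (for $p=3$) $E_6$ vanishes. It also exists if two components $A_{p-1}$ have equal or opposite coordinates. Hence:

(∗) If there is no $p$-symmetry, then $S$ has at most $(p^{k_p}-1)/2$ components $A_{p-1}$. If also $k_p=0$, it has no $A_{2p-1}$ and, for $p=3$, no $E_6$.

Let $S^{(p)}$ be the sum of the components whose determinant is divisible by $p$, and let $\mu_p$ be its rank. Only $A_{14}$ belongs to $S^{(p)}$ for two odd primes.

Call an odd prime $p$ *ramified* if $\alpha_p\ne0$ for some $\psi\in\Psi$. A ramified prime is *tame* if $e_p=1$ and a $p$-symmetry exists. Otherwise it is *wild*.

**Lemma 8.**

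- **(a)** *Let $3$ be ramified with $k_3=0$. If $\ell_3\ge2$, then $\mu_3\ge10$. If $\ell_3\ge3$, then $\mu_3\ge15$ and there is no $A_{11}$. If $5$ is ramified with $k_5=0$ and $\ell_5\ge2$, then $\mu_5=18$.*
- **(b)** *If $p\ge5$ is wild, then $p\in\{5,7\}$ and $\mu_p\ge12$. If $3$ is wild, then $\mu_3\ge10$ or $S^{(3)}\in\{A_8,4A_2\}$.*
- **(c)** *If $p\ge5$ and $e_p=2$, there is a $p$-symmetry.*
- **(d)** *If $\ell_3\ge2+2k_3$ and there is no $3$-symmetry, then $S^{(3)}$ is one of*
$$2A_8,\quad A_2+3A_5,\quad A_2+2A_5+E_6,\quad 4A_2+2A_5,\quad 8A_2,\quad 9A_2 .$$

*Proof.* (a) For $p=3,5$ we have $[2|p]=1$, so symmetries of both types would force $\alpha_p=0$. Hence, if $A_{p-1}$ occurs, every other component of $S^{(p)}$ is $A_{ip-1}$ with $i\ge3$. The bounds follow.

(b) We use (2) and (∗). Let $p\ge5$. If $k_p\ge1$, then $\ell_p\ge3$. If $k_p=0$, then either there is no $p$-symmetry and $S^{(p)}=A_{14}$, or $e_p=2$ and $\ell_p\ge2$. In the last case use (a) when $p=5$.

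Let $p=3$. If $e_3=2$, then either $k_3=0$ and (a) applies, or $\ell_3\ge4$. Suppose instead that there is no $3$-symmetry. For $k_3=0$, all components of $S^{(3)}$ are among $A_8,A_{11},A_{14},A_{17}$. For $k_3=1$, there are at least three components and at most one $A_2$. For $k_3\ge2$, we have $\ell_3\ge5$. Each case gives the claim.

(c) Here $\ell_p\ge2+2k_p$. If $k_p=0$, some component is $A_{p-1}$ or $A_{2p-1}$. Otherwise $S^{(p)}=4A_4$ and $k_5=1$. Apply (∗).

(d) For $k_3=0$, (∗) leaves only $2A_8$. For $k_3=1$, there are at least four components and at most one $A_2$. For $k_3=2$, there are at least six components and at most four $A_2$. For $k_3\ge3$, there are at least eight components. Now use $\mu\le18$. ∎

## 5. The exceptional configuration

We prove Theorem 1(3). Suppose that $0\ne\psi\in\Psi$ has $\chi=0$.

**The singularities.** If $\delta_p=1$, then $H_p$ has no element of determinant $-1$. For odd $p$ this gives $e_p=2$, and by (R$_p$) there is no $p$-symmetry. Lemma 8(c) and (W) now force $\delta_2=\delta_3=1$.

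So $S^{(3)}$ is in the list of Lemma 8(d), and the rest of $S$ consists of at most two copies of $A_1$. By Lemma 6 we have $\ell_2\ge2+\varepsilon$, and part (f) excludes equality. The only remaining possibility is
$$S=3A_5+A_2+A_1 .$$

**The kernel.** We have $k_3\le1$ by (2), and there is no $3$-symmetry. So the projection of $K_3$ is generated by an element $x\in\mathcal S_3$ with four nonzero coordinates. Such an $x$ is unique up to $O(S)$. Since $x^2=-14/3$ is not integral, we may take $x+h/3$ as the generator of $K_3$.

Next, $k_2\le1$ by Lemma 6, and $K_2\ne0$ because $m_2\le3$. So $K_2$ has order $2$. By Lemma 6(f), its generator projects to the element $y\in\mathcal S_2$ with four nonzero coordinates. Since $y^2=-5$ is odd, the generator is $y+h/2$. Thus
$$K=\langle x+h/3,\ y+h/2\rangle ,$$
and the configuration is determined by its degree.

**The degree.** The lattice $S$ is primitive in $L$. So $S^\perp$ has signature $(3,1)$ and discriminant group $(\mathbb Z/6)^4$. Hence $S^\perp=I(6)$, where $I=\operatorname{diag}(1,1,1,-1)$ with basis $f_1,\dots,f_4$.

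Write $T=T^*(6)$, where $T^*$ is the complement of $h$ in $I$. Since $H_2$ has no element of determinant $-1$, the lattice $T^*$ is even. So $h$ is characteristic in $I$, and $h^2=6m$ with $m\equiv2\pmod8$. Isotropy of $x+h/3$ gives $m\equiv1\pmod3$. Therefore $h^2\equiv60\pmod{144}$.

**Existence.** Let $m=2+8j\equiv1\pmod3$, and take $h=(1,1,2j+1,2j-1)\in I(6)$.

Send the generators of $\mathcal S_2$ belonging to $A_5,A_5,A_5,A_1$ to $f_1/2,\dots,f_4/2$. This is an anti-isometry taking $y$ to $h/2$.

In units of $2/3$, the forms $-\mathcal S_3$ and $\operatorname{discr}I(6)_3$ are $\langle2,2,2,1\rangle$ and $\langle1,1,1,-1\rangle$ over $\mathbb F_3$. They are isomorphic, and by Witt's theorem some isomorphism takes $x$ to $h/3$. Gluing $S$ and $I(6)$ along these maps gives $L$ with the required configuration.

**The families.** The discriminant group of $T^*$ is cyclic, so $e_p=0$ for $p\ge5$. Lemma 5 gives $H_3=1$. By (i) in the proof of Lemma 6, $H_2$ contains all $(1,u)$.

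We check that every $g\in U_2$ has determinant $1$. Let $B$ be the Gram matrix of $T^*$. Then $g=1+2CB$ with $C$ integral, and $g^tBg=B$ gives $C+C^t+2C^tBC=0$. So $C$ is symmetric modulo $2$. As $B$ is even, $\operatorname{tr}CB$ is even, and $\det g\equiv1\pmod4$.

Hence $\Lambda=\{\pm1\}\times\Gamma_3$ has order $8$.

The group $G$ is generated by root reflections and by those swaps $s$ of two copies of $A_5$ that fix $x$. For such a swap, Lemma 7(b) with $d=5$, $u=20$ and $|\det P|=2^5\cdot6$ gives $\bar\nu_3(s)=(-1,1)$.

Suppose that $s$ swaps the $i$-th and $k$-th copies. Put $v=h_kf_i-h_if_k$, where $h_i,h_k$ are the coordinates of $h$. Then $r_v$ is $2$-adically integral, fixes $h$, and swaps $f_i$ and $f_k$ modulo $2$. So $s\oplus r_v\in O(L_2)$, and $\bar\nu_2(s)$ has determinant $-1$.

Thus $\bar\nu(s)=w$, and $\Pi=\Lambda/\langle w\rangle$ has order $4$. By Proposition 4, the Galois action is nontrivial and factors through the character $[\,\cdot\,|3]$. This proves Theorem 1(3). ∎

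## 6. The upper bounds

Assume now that $M$ is not exceptional, so that $\psi$ is determined by $\chi$. Let $t$ be the number of ramified primes. Let $V$ be the span of the characters $\chi_2$ that occur and of the $[\,\cdot\,|p]$ for ramified $p$. Then
$$\Psi\subset V,\qquad\dim V=t+b .$$

Suppose that $e_p\le1$ and a $p$-symmetry exists; for instance, $p$ may be tame. By Lemma 5, $\delta_p$ is a constant multiple of $\alpha_p$. So (R$_p$) says that, for some constant $c_p$, the linear form
$$\lambda_p=c_p\alpha_p+\sum_{q\ne p}\chi_q(p)\quad\text{vanishes on }\Psi.\tag{3}$$

We also use two inequalities, checked component by component:
$$\mu\ge\ell_2+2\ell_3+2\ell_4,\qquad \mu\ge\ell_2+\sum_{p\text{ odd}}(p-1)\ell_p.\tag{4}$$

### 6.1. The case $\mu\le17$

Here $\varepsilon\ge1$, so by (2) no prime $p\ge11$ is ramified.

*Suppose $5$ is ramified.* Lemma 8(a) gives $k_5\ge1$, so $\ell_5\ge3+\varepsilon$. Hence $S=4A_4+A_1$ and $\mu=17$. Then $t=1$ and $b=0$.

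*Suppose $7$ is ramified.* Then $S^{(7)}=2A_6$, $\mu=17$, and $7$ is tame. The rest of $S$ has rank $5$. So by (2) and Lemma 8(a), no other prime is ramified. Since $\ell_8=0$, Lemma 6(b) gives $\chi_2\in\{0,\chi_{-4}\}$. As $\lambda_7(\chi_{-4})\ne0$, we get $\dim\Psi\le1$.

From now on only $3$ can be ramified. By Lemma 8(a):

(∗∗) If $3$ is ramified, $k_3=0$ and $\ell_3\ge3$, then $\mu\ge15$ and $\ell_4=0$.

**$\mu\le13$.** If $b>0$, then $\ell_4\ge5$ and so $\mu\ge15$. If $3$ is ramified, then $6\ge\ell_3\ge6+2k_3$, contradicting (∗∗). So $\Psi=0$.

**$\mu\le16$.** If $\chi_2(5)\ne0$, then $\ell_4\ge3$ and $\ell_8\ge2$, so $\mu\ge17$. Hence $\chi_2\in\{0,\chi_{-4}\}$.

Suppose that $b>0$ and $3$ is ramified. Then $\ell_2\ge4$ and $\ell_4\ge2$, so $\ell_3\le4$ by (4). Also $\ell_3\ge3+2k_3$ by (2). This contradicts (∗∗).

So $V$ is zero, or is spanned by $\chi_{-4}$, or is spanned by $[\,\cdot\,|3]$. Both characters are nonzero on $-1$, that is, on complex conjugation. This proves the first two assertions of Theorem 1(2).

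**$\mu=17$.** Suppose that $\dim\Psi\ge2$. Then some $\psi\ne0$ has $\alpha_3=0$. So $b>0$, $\ell_2\ge3$ and $\ell_4\ge1$.

*Case A: $3$ is not ramified.* Then $b=2$. Lemma 6(d) gives $j_2=0$ and $S=2A_7+A_3$. By Lemma 6(e), the $A_3$ row of the table applies, so $\delta_2+\chi_2(5)=0$. But $\delta_2=0$ by (W), contradicting $b=2$.

*Case B: $3$ is ramified and $e_3=1$.* Since $\ell_4\ge1$, Lemma 8(d) provides a $3$-symmetry. By (3), the character $\psi$ above has $\chi_2(3)=0$, so $\chi_2(5)\ne0$. Hence $\ell_4\ge2$ and $\ell_8\ge1$, which leaves $\mu_3\le7$. But $\ell_3\ge2+2k_3$ then forces $k_3=0$, contradicting Lemma 8(a).

*Case C: $3$ is ramified and $e_3=2$.* We have $\ell_3\ge3+2k_3$, while $k_3\ne0$ by (∗∗) and $\ell_3\le6$ by (4). So $k_3=1$ and $\ell_3\ge5$.

There is no room for $A_{11}$, so $\ell_4\ge1$ gives $\mu_3\le14$. Hence $S$ has at least four components $A_2$, and some swap of two of them lies in $G$. The rest of $S$ has rank at most $7$. So $e_p=0$ for $p\ge5$, and $\ell_2\ge3$ excludes $A_7$ and $D_7$.

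By Lemma 6(b) we can write $\chi_2=\beta\chi_{-4}$. Thus $\Psi=V$, with independent coordinates $\alpha_3$ and $\beta$. The swap and (W) give $\delta_2=\delta_3=\beta$. Since $\ell_2\equiv\mu\pmod2$, inequality (4) leaves two possibilities.

- *$\ell_2=3$ and $\ell_4\le2$.* Then Lemma 6(e) applies. A component $A_3$ gives the relation $\beta+\alpha_3=0$, and a component $D_5$ gives $\alpha_3=0$. One of the two is present, a contradiction.
- *$\ell_2=5$ and $S=5A_2+A_3+4A_1$.* A nonzero isotropic element of $\mathcal S_3$ is represented by a root outside $S$, so $S_3$ is primitive in $L_3$. Then $(S^\perp)_3$ has rank $5$ and discriminant form $5\langle2/3\rangle$, so its determinant is $6^5$ up to squares. But $S^\perp$ has signature $(3,2)$, so its determinant is $3^5\cdot2^6$ up to squares. This is impossible, as $2$ is not a $3$-adic square.

Hence $c(M)\le2$ for $\mu\le17$.

### 6.2. The case $\mu=18$

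Suppose that $\dim\Psi\ge3$. Then $t+b\ge3$, and $t\le3$ by (4).

**Case 1: $b=2$.** By Lemma 6(d), either $S$ has a summand $A_{15}$ or $2A_7$, or $j_2=0$ and $S$ has a summand $A_7+R$ with $R\in\{A_3,D_{\rm odd},A_{11}\}$.

Suppose first that $S\ne A_7+A_{11}$ and that all ramified primes are tame. The rest of $S$ has rank at most $8$. So at most two primes are ramified, and they lie in $\{3,5,7\}$. Their forms $\lambda_p$ restrict to the independent forms $\chi_2\mapsto\chi_2(p)$. So $\dim\Psi\le2$.

Otherwise, by Lemma 8(b), $S$ is one of
$$A_7+A_3+A_8,\qquad A_7+A_3+4A_2,\qquad A_7+A_{11}.$$
Here $t=1$, $\Psi=V$, $j_2=0$ and $\ell_2=2$. By Lemma 6(e), the row for $R=A_3$ or $A_{11}$ applies. For $A_{11}$ we also use $k_3=0$, which follows from (2).

Take $\psi$ with $\chi=\chi_{-8}$. We claim that $\delta_3=0$. In the first and third cases this holds because $e_3=1$. In the second case $k_3\le1$, so a $3$-symmetry exists, and (R$_3$) gives $\delta_3=\chi_{-8}(3)=0$. Then $\delta_2=0$ by (W). The row for $R$ now gives $\chi_{-8}(5)=0$, which is false.

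**Case 2: $t=3$ and $b\le1$.** The ramified primes are $\{3,5,7\}$, $\{3,5,11\}$, $\{3,5,13\}$ or $\{3,7,11\}$, and there is no $A_{14}$. By Lemma 8(b), the primes $5$ and $11$ are tame whenever they occur. Both $\lambda_5$ and $\lambda_{11}$ involve $\alpha_3$. This settles the case $b=0$.

If $b=1$, then $\ell_2\ge2$, and (4) leaves two sets of primes.

- *$\{3,5,7\}$.* The prime $7$ is tame, since otherwise $S=2A_6+A_4+A_2$ and $\ell_2=0$. The form $\lambda_7$ involves $\alpha_5$ but not $\alpha_3$. So $\lambda_5$ and $\lambda_7$ are independent.
- *$\{3,5,11\}$.* Here $S=A_{10}+A_4+A_2+2A_1$, and $3$ is tame. By Lemma 6(b), the $2$-adic character is $\chi_{-4}$. On it $\lambda_3$ is nonzero and $\lambda_5$ is zero. So $\lambda_3$ and $\lambda_5$ are independent.

In both cases $\dim\Psi\le4-2=2$.

**Case 3: $t=2$ and $b=1$.** Now $\Psi=V$ is spanned by $[\,\cdot\,|p]$, $[\,\cdot\,|q]$ and a $2$-adic character $\eta\ne0$. Also $\ell_2\ge2$. By (3),
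$$p\text{ tame}\ \Longrightarrow\ [p|q]=0\text{ and }\eta(p)=0.\tag{5}$$
If $\ell_4\le1$ and $\ell_8=0$, then $e_2=1$ by Lemma 6(c). In that situation
$$\chi_2=0\ \Longrightarrow\ \delta_2=0.\tag{6}$$

*Suppose $S$ contains $A_{14}$.* Then $\{p,q\}=\{3,5\}$ and (6) holds. By (2) we have $k_3=k_5=0$, so the $A_{14}$ row applies. For $\chi=[\,\cdot\,|5]$ it reads $\delta_3+\delta_5=1$. This contradicts (W) and (6).

So $\mu_p+\mu_q\le18$. By Lemma 8(b), at most one of the two primes is wild.

*Suppose both are tame.* By (4) we have $p+q\le18$, and by (5) each prime is a square modulo the other. This leaves $\{3,13\}$ and $\{5,11\}$. In both cases $\eta(3)=\eta(5)=0$, so $\eta=0$, a contradiction.

*Suppose $p$ is tame and $q$ is wild.* If $q\in\{5,7\}$, then $\mu_p\le6$, so $p\le7$. In all these cases $[p|q]=1$, contradicting (5).

So $q=3$ and $\mu_p\le10$. Then (5) gives $p=7$ and $\eta=\chi_8$, and Lemma 6(b) gives $\ell_4\ge1$. By Lemma 8(b), $S$ is one of
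$$A_8+A_6+A_3+A_1,\qquad 4A_2+A_6+A_3+A_1,\qquad A_{11}+A_6+A_1 .$$
Both (6) and Lemma 6(e) apply to these.

In the first two cases take $\chi=[\,\cdot\,|3]$. The $A_3$ row gives $[2|3]=0$, which is false. In the third case $k_3=0$ and $e_3=1$. Take $\chi=[\,\cdot\,|7]$, so that $\delta_2=\delta_3=0$. The $A_{11}$ row gives $[6|7]=0$, which is false.

Hence $\dim\Psi\le2$, and $c(M)\in\{1,2,4\}$. ∎

## 7. Sharpness, and quartics

### 7.1. Examples with $14\le\mu\le17$

Section 5 gives $c(M)=4$ for $\mu=18$. For smaller $\mu$ use the following data, where $m\ge1$ is arbitrary. The first three rows lie in the range covered by [GA2], and we claim no novelty for them.

| $\mu$ | $S$ | $S^\perp$ | $p$ | $h^2$ |
|---|---|---|---|---|
| 14 | $7A_2$ | $3U(3)\oplus A_2$ | 3 | $6$ |
| 15 | $7A_2+A_1$ | $3U(3)\oplus\langle-6\rangle$ | 3 | $6$ |
| 16 | $5A_2+E_6$ | $3U(3)$ | 3 | $6$ |
| 17 | $4A_4+A_1$ | $2U(5)\oplus\langle2\rangle$ | 5 | $10m$ |

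In each row the two discriminant forms are anti-isometric. At $p$ this follows by comparing ranks and determinants over $\mathbb F_p$. The $2$-parts are trivial or are $\langle\mp\frac12\rangle$.

Take $h$ primitive in one summand $U(p)$. Choose $x\in\mathcal S_p$ with all coordinates nonzero and $x^2=-(h/p)^2$ modulo $2\mathbb Z$. For $p=3$ every such $x$ has square $-14/3$, as required. For $p=5$ a suitable $x$ exists, because sums of four terms $\pm1$ cover $\mathbb F_5$. By Witt's theorem we can glue so that $x\mapsto h/p$. Then $S$ is primitive in $L$ and $K=\langle x+h/p\rangle$.

The lattice $T$ has a summand $U(p)$, so $e_q=0$ for $q\ne p$. Lemma 5 gives $H_p\subset\langle w\rangle$; for $p=5$ we use that $-1$ is a square. The group $G$ is generated by root reflections and swaps of two $A_{p-1}$, so $\operatorname{inv}G\subset\langle w\rangle$.

Thus $\Pi=\Gamma_p/\langle w\rangle$ has order $2$, and $\chi=[\,\cdot\,|p]$. In the last row the two families are defined over $\mathbb Q(\sqrt5)$, so complex conjugation does not exchange them. This completes Theorem 1(2).

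### 7.2. The case $\mu=19$

Fix $S\subset L$ coming from a maximizing quartic, and let $\Delta=\det S^\perp$. Every primitive $h$ in the positive ternary lattice $S^\perp$ defines a configuration with root lattice $S$. The binary lattice $T$ satisfies $\det T\ge h^2/\Delta$, and the greatest common divisor of its Gram entries divides $\Delta$.

Every lattice in the genus of $T$ is the complement of some primitive embedding of $M$ [Ni]. Non-isomorphic complements give different families. The number of classes in a genus of primitive positive binary forms tends to infinity with the determinant [Ch]. So $c(M)\to\infty$ as $h^2\to\infty$. This completes the proof of Theorem 1. ∎

### 7.3. Proof of Corollary 2

We take the 13 configurations and their kernels from the table of non-real strata in [GA1]. For each of them $\Psi=\{0,\psi\}$ and $\chi(-1)=1$.

Since $h^2=4$, we have $m_8\le\ell_8$, and $m_p\le\ell_p$ for odd $p$. So a ramified prime has $\ell_p\ge2$, and $e_p\le1$ if $\ell_p=2$.

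For $2A_7+2A_2$, the prime $3$ is not ramified, by Lemma 8(a). Then (3) gives $\chi_2(3)=0$, so $\chi=\chi_{-8}$.

In the other twelve cases we claim that $\chi_2(5)=0$. Otherwise $\rho_2=0$ and $j_2,j_4\le1$, so $\ell_8\ge m_8\ge1+\varepsilon$. This leaves three entries of the table, each with $|\operatorname{discr}M|=128$.

- For $D_6+A_7+A_3+2A_1$ and $E_7+A_7+A_3+A_1$ we have $\ell_8=1$. The discriminant group would be $\mathbb Z/2\oplus\mathbb Z/4\oplus\mathbb Z/8$, which has the wrong order.
- For $2A_7+A_3+A_1$, with $K=\langle(2,2,3,1;1)\rangle$, the group would be $\mathbb Z/2\oplus(\mathbb Z/8)^2$. So $T_2=\mathbb Z_2v\oplus T'$ with $Q(v)$ odd and $T'$ of scale $8$. The element $(1,0,0,0;-1)\in K^\perp$ has square $-5/8$, so some $y\in T'$ has $Q(y)\equiv4\pmod8$. Then $\nu(r_vr_{v+y})=(1,5)$ lies in $H_2$, a contradiction.

Hence $\chi_2\in\{0,\chi_{-4}\}$ in these twelve cases.

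For the four configurations containing $A_6$, the character $\chi$ is $\chi_{-4}$ or $[\,\cdot\,|7]$. The first is excluded by Lemma 6 for $3A_6$, and by (3) with $p=7$ for the other three.

For $A_{11}+A_3+A_2+2A_1$, the components $A_3$ and $A_2$ are orthogonal summands of $M$. Their rows of the table and (W) give $\chi_2(3)=\chi_2(5)=0$. So $\chi=[\,\cdot\,|3]$.

The remaining seven configurations have no ramified prime, so $\chi=\chi_{-4}$. ∎
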